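\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Def}{\operatorname{def}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\f}{{\mathbf f}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}

\begin{document}

\title{Discrete Invariants of Systems of Laurent Polynomials\\ Vanishing at Several Generic Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
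Fix finite sets $\cA_1,\ldots,\cA_k\subset\Z^n$ and consider Laurent polynomials $f_1,\ldots,f_k$ with these supports, generic among those vanishing at $m$ generic points of $(\C^*)^n$. For $m=1$ this is a generic consistent system, whose zero set was described by Monin. We extend his theorem to every $m$ and arbitrary supports: the zero set is a disjoint union of non-degenerate complete intersections with the same, explicitly given, Newton polyhedra. Their number is a lattice index times a product of factors, each equal either to $m$ or to a mixed volume. We decide which value occurs, apart from two borderline cases, and in all cases if every support generates the lattice. The structural part of the theorem holds for linear series on any smooth variety.
\end{abstract}

\section{Introduction.}

Let $\cA_1,\ldots,\cA_k\subset\Z^n$ be finite sets with convex hulls $\Delta_1,\ldots,\Delta_k$. A tuple $\f$ of Laurent polynomials supported in these sets gives a system
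\[
f_1=\ldots=f_k=0
\]
with a zero set $Y_\f$ in the torus $T=(\C^*)^n$. For generic coefficients, $Y_\f$ is described by the theory of Newton polyhedra \cite{B,Kh,Kh2}. If it is empty, one can force the system to have a root. The outcome is given by the main theorem of \cite{M1}; the notation is recalled in Section~2.

\begin{Theorem}[Monin]\label{monin}
Let $J$ be the smallest subcollection of minimal defect. The zero set of a generic consistent system splits into $\ind(J)$ disjoint varieties, which are defined by $\Delta$-nondegenerate systems with common Newton polyhedra.
\end{Theorem}

This extends results from the theory of resultants \cite{GKZ,DS}, and it was carried over to arbitrary linear series in \cite{M2}. A generic consistent system is the same thing as a generic system vanishing at one generic point. So we ask: \emph{what is the zero set of a generic system vanishing at $m$ generic points?} When all the supports are equal, the answer comes from the generalized trisecant lemma (see \cite[Proposition 2.6]{CC} and \cite[Section 1]{RSW}).

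\begin{Theorem}[Trisecant lemma]\label{tris}
Let $V\subset\PP^N$ be an irreducible variety not contained in a hyperplane, and let $\Pi$ be the span of $m\le N$ generic points of $V$. If $m+\dim V\le N$, then $\Pi$ meets $V$ only at these points. Otherwise $\Pi$ is a generic subspace of dimension $m-1$.
\end{Theorem}

The second case is responsible for unassigned roots, such as the ninth common point of the plane cubics through eight points. See \cite{MR,GKT} for more on the case of equal supports.

Our main result, Theorem~\ref{main}, treats arbitrary supports and every $m$. The zero set splits into $\ind(J)\,D_1\cdots D_t$ varieties defined by $\Delta$-nondegenerate systems with common Newton polyhedra. The subcollection $J$ and the polyhedra are read off from the supports by Theorem~\ref{indep}. Each factor $D_\nu$ is either $m$ or a certain mixed volume $\delta_\nu$. For $m=1$ one recovers Theorem~\ref{monin}. Theorem~\ref{general} extends the reduction theorem of \cite{M2} in the same way.

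There is an evident source of unassigned roots: the equations may become linearly dependent after multiplication by monomials. We prove that nothing else can make $D_\nu>m$, provided that $m\ne3$ and $\delta_\nu\ne m+1$. If every support generates the lattice, these provisos are not needed (Corollary~\ref{generating}). In general both are needed, as Section~5.3 shows, and we do not classify the exceptions. Section~6 contains formulas for discrete invariants and a lower bound for mixed volumes.

\section{Preliminary facts on systems through generic points.}

\subsection{Linear series and defects.}

Let $X$ be a smooth irreducible quasi-projective complex variety of dimension $n$. Let $E_1,\ldots,E_k$ be finite-dimensional base point free spaces of sections of line bundles on $X$. We fix $m\ge1$ and \emph{assume throughout that $\dim E_i>m$}. Nothing is lost, since in a smaller space only the zero section vanishes at $m$ generic points. We write $E(-Q)$ for the sections in $E$ vanishing on $Q$.

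The word \emph{generic} refers to a countable algebraically closed field $\Bbbk\subset\C$ over which the data are defined. \emph{Generic over $g$} means that $\Bbbk$ is enlarged by the coordinates of $g$. The conclusions of our theorems are constructible conditions, so they hold on dense Zariski open sets.

Let $\Phi_i:X\to\PP(E_i^*)$ be the Kodaira map. For a subcollection $I\subset\{1,\ldots,k\}$ put $\Phi_I=(\Phi_i)_{i\in I}$ and $\Omega_I=\prod_{i\in I}E_i$. The zero set of $\f_I\in\Omega_I$ is denoted by $Y_I$. We abbreviate $I\setminus\{i\}$ to $I-i$.

\begin{Definition}
The \emph{defect} of $I$ is $\Def(I)=\dim\Phi_I(X)-|I|$. We call $I$ \emph{positive} if all its nonempty subsets have positive defect, and \emph{square} if $I\ne\varnothing$ and $\Def(I)=0$. For a square $I$, its \emph{degree} $\deg I$ is the number of points in $\Phi_I(Y_I)$ for generic $\f_I\in\Omega_I$.
\end{Definition}

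Let $\f_I$ be generic in $\Omega_I$. By Bertini's theorem the differentials $df_i$, $i\in I$, are independent at every root, and no component of $Y_I$ lies in a proper subvariety defined over $\Bbbk$. If $I$ is square, the solutions of $\f_I$ on $\overline{\Phi_I(X)}$ are finitely many generic points of this variety.

Our main example is $X=T$, with $E_i$ spanned by the monomials in $\cA_i$. As in \cite{M1}, let $G(I)$ be the lattice generated by the sets $\cA_i-\cA_i$, $i\in I$. Let $L(I)$ be its real span, $\ind(I)$ its index in $L(I)\cap\Z^n$, and $\pi_I:\R^n\to\R^n/L(I)$ the projection. A fiber of $\Phi_I$ consists of $\ind(I)$ shifted subtori of codimension $\dim L(I)$. Hence $\Def(I)=\dim L(I)-|I|$, and for a square $I$ the BKK theorem \cite{B} gives
\[
\deg I=|I|!\,\Vol\big((\Delta_i)_{i\in I}\big)/\ind(I),
\]
where the mixed volume is normalized by the lattice $L(I)\cap\Z^n$.

For the torus, part (a) of the next lemma is due to Khovanskii \cite{Kh2}. The proof by means of pairs of roots is as in \cite{Zh}.

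\begin{Lemma}\label{irr}
Let $\f_I$ be generic in $\Omega_I$, with $Y_I\ne\varnothing$.

(a) If $I$ is positive, then $Y_I$ is irreducible.

(b) If $|I|=n$ and $x,x'\in Y_I$, then the set $K=\{i\in I\mid\Phi_i(x)=\Phi_i(x')\}$ is empty or square.
\end{Lemma}

\begin{proof}
Shrink $X$ so that each map $\Phi_K$, $K\subset I$, has fibers of constant dimension. Let $V$ be the variety of triples $(x,x',\f_I)$ with $x,x'\in Y_I$. All its components have dimension at least $e=\dim\Omega_I+2(n-|I|)$. The stratum with a given set $K$ has dimension at most $e-\Def(K)$, and the stratum $K=\varnothing$ is a vector bundle over an open subset of $X^2$.

In case (a) it follows that $V$ is irreducible. If the generic $Y_I$ were reducible, the pairs in a common component and the pairs in different components would give different components of $V$. In case (b) the stratum in question dominates $\Omega_I$, so $\Def(K)\le0$. The opposite inequality holds because the $df_i$ are independent.
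\end{proof}

\subsection{The incidence variety and its matroid.}

A tuple $P=(p_1,\ldots,p_m)\in X^m$ is \emph{free} for $I$ if it imposes $m$ independent conditions on every $E_i$, $i\in I$.

\begin{Definition}
The \emph{incidence variety} $W_I$ consists of the pairs $(P,\f_I)$ such that $P$ is free for $I$ and $P\subset Y_I$. The closure of its image in $\Omega_I$ is denoted by $R_I$. We omit the index when $I=\{1,\ldots,k\}$.
\end{Definition}

The variety $W_I$ is a vector bundle over an open subset of $X^m$. So it is smooth and irreducible, of dimension $\dim\Omega_I+m(n-|I|)$. \emph{From now on $(P,\f)$ is a generic point of $W$.} Then $(P,\f_I)$ is generic in $W_I$ for every $I$, and $\f$ is generic in $R$.

The fiber of $W_I$ over $\f_I$ is the open subscheme of free tuples in $Y_I^m$. By generic smoothness it is smooth. A generic point of any of its components forms with $\f_I$ a generic point of $W_I$. Also, $P$ is generic over $\f_I$ in the component containing it. Since the points may be permuted, the rank $r(I)$ of the covectors $df_i(p_s)$, $i\in I$, does not depend on $s$. It follows that $Y_I$ is smooth of codimension $r(I)$ at every point of every free tuple of roots, and that
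\begin{equation}\label{codim}
\codim R_I=m\,(|I|-r(I)).
\end{equation}

The function $r$ is the rank function of a matroid. The words \emph{independent}, \emph{basis} and \emph{circuit} (minimal dependent set) will refer to this matroid. By (\ref{codim}), $I$ is independent exactly when $\f_I$ is generic in $\Omega_I$. At any root the differentials $df_i$, $i\in I$, factor through $d\Phi_I$, so their rank is at most $\dim\Phi_I(X)$.

One-element sets are independent. Indeed, $E_i(-p_2-\ldots-p_m)$ defines a nonconstant map, so its generic member through the generic point $p_1$ is smooth there. Removing base loci, we can restate this as follows:
\begin{itemize}
\item[$(*)$] in a linear series of vector dimension greater than $t$, a generic member through $t$ generic points is a generic member.
\end{itemize}

\section{Circuits and essential subcollections.}

\subsection{Relations between the differentials.}

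Let $\Pi_i\subset\PP(E_i^*)$ be the span of $\Phi_i(P)$. The next lemma uses conormal spaces in the manner of Terracini's lemma; compare the study of contact loci in \cite{CC}.

\begin{Lemma}\label{circuit}
Let $\Gamma$ be a circuit.

(a) At every $y\in Y_\Gamma$ there is a relation $\sum_{i\in\Gamma}\lambda_i(y)\,df_i(y)=0$. It is unique up to a factor, and all $\lambda_i(y)$ are nonzero.

(b) For $i,j\in\Gamma$ we have $\Phi_i(Y_\Gamma)\subset\Pi_i$, and some projective isomorphism $\Pi_i\to\Pi_j$ takes $\Phi_i(y)$ to $\Phi_j(y)$ for all $y\in Y_\Gamma$.

(c) Either $\Def(\Gamma)=-1$, or for every $i\in\Gamma$ the set $\Gamma-i$ is positive and $Y_\Gamma=Y_{\Gamma-i}$.
\end{Lemma}

\begin{proof}
Call $y\in Y_\Gamma$ degenerate if the $df_i(y)$, $i\in\Gamma$, are dependent. Each system $\f_{\Gamma-i}$ is generic, so at such a point the relation is unique and has nonzero coefficients. Consider the functional $\nu_y(\mathbf g)=\sum\lambda_i(y)g_i(y)$ on $\Omega_\Gamma$.

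A tangent vector $\dot\f$ to $R_\Gamma$ at the generic point $\f_\Gamma$ is a $\Bbbk$-derivation $\Bbbk(\f_\Gamma)\to\C$, and it extends to $\C$. Applying it to $f_i(y)=0$ gives $\dot f_i(y)+df_i(y)\dot y=0$. Hence $\nu_y$ is conormal to $R_\Gamma$. By (\ref{codim}) the conormal space has dimension $m$. Since $P$ is free, $\nu_{p_1},\ldots,\nu_{p_m}$ is a basis of it. Write $\nu_y=\sum c_s\nu_{p_s}$ and restrict to $E_i$. We see that $\Phi_i(y)$ lies in $\Pi_i$ and has coordinates $(c_1:\ldots:c_m)$ in the basis $\nu_{p_s}|_{E_i}$. These coordinates do not depend on $i$. So (a) and (b) hold for degenerate roots.

We have $\Def(\Gamma)\ge r(\Gamma)-|\Gamma|=-1$. In the case of equality all roots are degenerate. Suppose that $\Def(\Gamma)\ge0$. The component $C$ of $Y_\Gamma$ through $p_1$ has codimension $|\Gamma|-1$, so it consists of degenerate roots. It is too large to lie in the fiber of $\Phi_\Gamma$ through $p_1$. By (b) for $C$, none of the maps $\Phi_i$ is constant on $C$. A proper subset $I\subset\Gamma$ therefore cannot be square, as then $\Phi_I(Y_I)$ would be finite. So $\Gamma-i$ is positive, and $Y_{\Gamma-i}$ is irreducible by Lemma~\ref{irr}. Thus $Y_{\Gamma-i}=C=Y_\Gamma$, and again all roots are degenerate.
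\end{proof}

\begin{Definition}
A subcollection $H$ with $|H|\ge2$ is \emph{connected} if any two of its elements lie in a circuit contained in $H$. For such $H$ put $D(H)=|\Phi_H(Y_H)|$, so that $m\le D(H)\le\infty$.
\end{Definition}

\begin{Proposition}\label{conn}
Let $H$ be connected and let $B$ be a basis of $H$.

(a) $Y_H=\bigcap_{i\in H}\Phi_i^{-1}(\Pi_i)$, and the projection $\Phi_H(Y_H)\to\Phi_i(Y_H)$ is bijective for each $i\in H$.

(b) If $r(H)=\dim\Phi_H(X)$, then $D(H)$ is finite. Otherwise $D(H)=\infty$ and $Y_H=Y_B$.
\end{Proposition}

\begin{proof}
Part (a) follows from Lemma~\ref{circuit}(b). If $r(H)=\dim\Phi_H(X)$, then the generic system $\f_B$ has finitely many solutions on $\Phi_H(X)$. Otherwise $\Phi_H$ is not constant on the component $C$ of $Y_H$ through $p_1$. By (a), no $\Phi_i$ is constant on $C$, so $B$ has no square subsets. Hence $Y_B$ is irreducible, and it equals $C$ because their dimensions agree.
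\end{proof}

The maximal connected subcollections are the components of the matroid having more than one element. They are disjoint, and the rank is additive over all the components.

\begin{Definition}
An \emph{essential block} is a maximal connected subcollection $H$ with $r(H)=\dim\Phi_H(X)$. The \emph{essential subcollection} $J$ is the union of the essential blocks. For an essential block $H$, let $\delta(H)$ be the least degree of an independent square subset of $H$.
\end{Definition}

An independent square set has degree at least $m$, so $\delta(H)\ge m$.

\subsection{The number of unassigned roots.}

The following proof rests on the monodromy argument behind the uniform position theorem \cite[Chapter III, \S1]{ACGH}. For its use in the theory of sparse systems see \cite{E}.

\begin{Proposition}\label{count}
Let $H$ be connected, with $m<D(H)<\infty$. Let $B$ be a basis of $H$, and let $I$ be a minimal square subset of $B$. Then $D(H)=\deg I$. If $D(H)\ge m+2$, then moreover $Y_H=Y_B$, and every square subset of $B$ contains $I$.
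\end{Proposition}

\begin{proof}
Replace $X$ by a smooth open subset of $\overline{\Phi_H(X)}$. Now $|B|=n$, and every $\Phi_j$, $j\in H$, is injective on $Y_H$. By Proposition~\ref{conn}(a) the set $Y_H$ depends only on $P$; denote it by $Y(P)$. A monodromy permutation $\tau$ of $Y_B$ is induced by an automorphism of $\C$ over $\Bbbk(\f_B)$. Hence $\tau Y(P)=Y(\tau P)$.

Fix $i\in I$ and put $S=\Phi_i(Y_I)$. Lemma~\ref{irr}(b), applied on $\Phi_I(X)$, and the minimality of $I$ give $|S|=\deg I$. As $I-i$ is positive, $S$ is a generic hyperplane section of the irreducible curve $\overline{\Phi_i(Y_{I-i})}$. Over the complement of a finite subset of this curve, $\Phi_i$ makes $Y_{B-i}$ a finite covering. So $\Phi_i:Y_B\to S$ is onto and its fibers have equal size.

Let $f_i$ alone vary. The monodromy is doubly transitive on $S$. A generic tangent hyperplane is simply tangent at one point and avoids any given finite set. So a small loop around it interchanges two fibers of $Y_B\to S$ and fixes all other roots. By conjugation, any two fibers are interchanged by such a permutation.

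Take $y\in Y(P)\setminus P$, and interchange its fiber with any other fiber disjoint from $P$. This fixes $P$ and so preserves $Y(P)$. Hence $Y(P)$ meets every fiber, and $D(H)=|S|$.

Now let $y,y'$ be distinct points of $Y(P)\setminus P$, and let $\sigma$ interchange their fibers as above. Then $\sigma y=y'$. If $K\subset B-i$ were square, $\Phi_K$ would take finitely many values on $Y_{B-i}$. This would give $\Phi_K(y)=\Phi_K(\sigma y)$, contrary to injectivity. So every square subset of $B$ contains $i$, and $i\in I$ was arbitrary.

By Lemma~\ref{irr}(b), two roots in different fibers therefore form a free pair for $B$. The incidence variety for two points is irreducible, so the monodromy of $\f_B$ is transitive on such pairs. Given $z$ in the fiber of $y'$, choose $\tau$ with $\tau y=y$ and $\tau y'=z$. Then $\tau P$ avoids the two fibers, so $\sigma$ preserves $Y(\tau P)$. This set contains $y$, and its only point in the fiber of $y'$ is $z$. Thus $z=\sigma y=y'$. The fibers are single points, and $Y_B=Y(P)$.
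\end{proof}

\section{Circuits with unassigned roots.}

\subsection{Three equations.}

We use the classification of spaces of matrices of rank at most two \cite{AL,EH} in the following form.

\begin{Theorem}[Atkinson--Lloyd]\label{AL}
Let $\dim V_1,\dim V_2\ge3$. Consider a linear space of bilinear forms of rank at most $2$ on $V_1\times V_2$, with no common left or right kernel. Either all the forms vanish on $H_1\times H_2$ for some hyperplanes $H_i\subset V_i$, or $\dim V_1=\dim V_2=3$ and some isomorphism $V_1\simeq V_2$ makes them all alternating.
\end{Theorem}

\begin{Proposition}\label{three}
Let $m\ge2$, and let spaces $E_0,E_1,E_2$ of regular functions on $X$ form a circuit $\Gamma$. Put $C_i=\{f_i=0\}$. Assume that $C_1$ and $C_2$ are irreducible, that $C_i\cap C_j=Y_\Gamma$ for $i\ne j$, and that $D(\Gamma)\ge m+2$ or $\dim\Phi_0(X)\ge2$.

Then $u=(f_0/f_1)|_{C_2}$ is an invertible regular function, determined by $f_2$ up to a constant factor, and $E_0|_{C_2}=u\,E_1|_{C_2}$. Moreover, one of the following holds.

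(i) The function $u$ is proportional to the restriction of a rational function on $X$ which does not depend on $\f$.

(ii) $m=3$, and $\Phi_2(X)$ is dense in a smooth quadric surface. If $\Phi_2$ is birational onto it, then the generic curves of one ruling are mapped into lines by $\Phi_0$, and those of the other by $\Phi_1$.
\end{Proposition}

\begin{proof}
\emph{Step 1: the function $u$.} The functions $f_0$ and $f_1$ cut out the same reduced divisor on the smooth variety $C_2$, so $u$ is invertible. Invertible functions on $C_2$ modulo constants form a countable group. For fixed $f_2$ the triples $(P,f_0,f_1)$ form an irreducible variety, and proportionality of $f_0$ to a given multiple $uf_1$ on $C_2$ is a closed condition. So the class of $u$ is constant. Each of $f_0,f_1$ is generic over $f_2$, whence $E_0|_{C_2}=uE_1|_{C_2}$. The same applies with the indices $1$ and $2$ exchanged.

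\emph{Step 2: a bilinear map.} Replace $E_0$ by a generic subspace of dimension $m+1$, and remove its base locus. This preserves the hypotheses and the class of $u$. Now $E_0$ restricts injectively to $C_1$ and $C_2$, because $P$ is free and $f_0$ vanishes identically on neither. So $(f_1,f_2)\mapsto f_0$ is a rational map $\PP(E_1)\times\PP(E_2)\dashrightarrow\PP(E_0)$. By Step~1 it is a surjective linear projection in each argument when the other is generic. Writing it with coprime bihomogeneous components, we get a bilinear map
\[
\mu:E_1\times E_2\to E_0,
\]
with $\mu(\cdot,g_2)$ and $\mu(g_1,\cdot)$ surjective for generic $g_1,g_2$.

For generic $x\in X$ the form $\omega_x(g_1,g_2)=\mu(g_1,g_2)(x)$ vanishes on $E_1(-x)\times E_2(-x)$. Hence there are linear forms $a_x,b_x$ with
\begin{equation}\label{omega}
\omega_x(g_1,g_2)=a_x(g_2)\,g_1(x)+b_x(g_1)\,g_2(x).
\end{equation}
By surjectivity and $(*)$, $a_x$ is nonzero on $E_2(-x)$ and $b_x$ is nonzero on $E_1(-x)$. So $\omega_x$ has rank $2$. Its right kernel $N_x$ has codimension $2$ in $E_2$ and lies in $E_2(-x)$. Its left kernel lies in $E_1(-x)$.

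\emph{Step 3: $\mu(\cdot,g_2)$ has rank at most $m-1$ for $g_2\in N_x$.} Let $Q=(p_3,\ldots,p_m)$ be generic over $x$, and put $E_i'=E_i(-Q)$. Then $\mu(E_1',E_2')\subset E_0'$ and $\dim E_0'=3$. So $(E_0')^*$ parametrizes a linear space $\mathcal N$ of forms on $E_1'\times E_2'$. Their $3\times3$ minors are cubics vanishing on the image of $X$ in the plane $\PP((E_0')^*)$.

This image is the projection of $\Phi_0(X)\subset\PP^m$ from $m-2$ generic points. Apply Theorem~\ref{tris} to $m-1$ points. If $\dim\Phi_0(X)\ge2$, the image is dense. If $\Phi_0(X)$ is a curve, the projection is birational, and the image is an irreducible curve of degree at least $D(\Gamma)-(m-2)\ge4$. In both cases the minors vanish identically, so all forms in $\mathcal N$ have rank at most $2$.

The kernels of $\omega_x$ have dimension at least $m-1$, so $Q$ imposes independent conditions on them. Hence the restriction $\omega_x'\in\mathcal N$ has rank $2$ and right kernel $N_x(-Q)$, and similarly on the left. The elements of these kernels vanish at $x$. Therefore $\mathcal N$ has no common kernel, and Theorem~\ref{AL} applies.

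In the alternating case the planes $E_1'(-x)$ and $E_2'(-x)$ contain the kernel of $\omega_x'$ and are orthogonal, so they coincide. Then $E_1'$ and $E_2'$ define the same map to $\PP^2$. Their members $f_1,f_2$ through $p_1,p_2$ have proportional differentials at $p_1$, although $\{1,2\}$ is independent. So this case is impossible, and $\mu(H_1,H_2)=0$ for some hyperplanes $H_i\subset E_i'$.

A form of rank $2$ vanishing on $H_1\times H_2$ has its right kernel in $H_2$. So for $g_2\in N_x(-Q)$ the map $\mu(\cdot,g_2)$ kills $H_1$, which has codimension $m-1$ in $E_1$. By $(*)$, such $g_2$ are dense in $N_x$ as $Q$ varies.

\emph{Step 4: a degree count.} Let $\Sigma\subset E_2$ be the closure of the union of the $N_x$. It is irreducible, and $\Sigma\ne E_2$ by Step~3. The spaces $N_x$ are nonzero and have zero intersection, so they move and $\Sigma$ is a hypersurface. A nonzero maximal minor of $\mu(\cdot,g_2)$ has degree $m+1$ in $g_2$. By Step~3 it vanishes to order at least two along $\Sigma$. Thus
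\begin{equation}\label{upper}
2\deg\Sigma\le m+1.
\end{equation}

Suppose that $\Sigma$ is a hyperplane $\{\beta=0\}$. Then $a_x=v(x)\beta$ on $E_2(-x)$ for a rational function $v$ on $X$. By (\ref{omega}), $\mu(f_1,f_2)=\beta(f_2)\,vf_1$ on $C_2$, which is (i).

Suppose that $\deg\Sigma\ge2$, so that $m\ge3$. The lines $\ell_x=\PP(N_x^\perp)\ni\Phi_2(x)$ have no common point. They span $\PP(E_2^*)$, so they are not coplanar either. Hence two generic ones are skew. Take generic $x_1,\ldots,x_{m-1}$ and put $V=E_2(-x_1-\ldots-x_{m-1})$. In $E_2$, the space $N_{x_s}\cap V$ has codimension $m$, while $N_{x_s}\cap N_{x_t}\cap V$ has codimension $4+(m-3)=m+1$ for $s\ne t$. So $\Sigma$ contains $m-1$ distinct hyperplanes of $V$. By $(*)$ it does not contain $V$. Thus $\deg\Sigma\ge m-1$, and (\ref{upper}) forces $m=3$ and $\deg\Sigma=2$.

\emph{Step 5: the quadric.} An irreducible quadric containing subspaces of codimension $2$ has rank $3$ or $4$, and all such subspaces contain its vertex. So the vertex of $\Sigma$ is zero and $\dim E_2=4$. The lines $\ell_x$ form a ruling of the dual quadric. The image $\Phi_2(X)$ is not a curve, as $C_2$ is irreducible, so it is dense in this quadric.

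Let $\Phi_2$ be birational. A generic $g_2\in\Sigma$ cuts out two lines $F=\ell_x$ and $F'$ from different rulings. The map $\mu(\cdot,g_2)$ has rank exactly $2$, since a nonzero quartic cannot vanish to order three on $\Sigma$. Its image vanishes on $F$, so $\dim E_0|_F\le2$. This holds for a generic four-dimensional subspace of the original $E_0$, and hence for all of it. Finally, take $p_3$ generic on $F'$. By Step~3 the kernel of $\mu(\cdot,g_2)$ equals $H_1\subset E_1(-p_3)$. So this kernel vanishes on $F'$, and $\dim E_1|_{F'}\le2$. This is (ii).
\end{proof}

\subsection{Circuits of supports.}

In this subsection $X=T$. We say that $\cA_i$ is \emph{generating} if $\cA_i-\cA_i$ generates $\Z^n$.

\begin{Proposition}\label{monomial}
Let $\Gamma$ be a circuit. The spaces $E_i|_{Y_\Gamma}$, $i\in\Gamma$, coincide up to multiplication by monomials in each of the following cases:

(a) $m\ne3$ and $D(\Gamma)\ge m+2$;

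(b) $m=3$, $D(\Gamma)=\infty$, and $\Gamma$ is not a square collection of degree $2$;

(c) all $\cA_i$, $i\in\Gamma$, are generating and $D(\Gamma)>m$.
\end{Proposition}

\begin{proof}
For $m=1$ each $\Pi_i$ is a point and $D(\Gamma)=1$. So $m\ge2$. Shift the supports to contain $0$, and pass to the torus with character lattice $G(\Gamma)$. Put $Y=Y_\Gamma$.

\emph{Step 1: reduction to three equations.} We have $Y=Y_{\Gamma-j}$ for all $j$. For $\Def(\Gamma)\ge0$ this is Lemma~\ref{circuit}(c). For $\Def(\Gamma)=-1$ it is Proposition~\ref{count}; in case (c) note that $\Gamma-j$ is itself a minimal square set. If $|\Gamma|=2$, the two equations have the same reduced divisor. They then differ by a monomial factor, so their supports are translates and we are done. Let $|\Gamma|\ge3$.

Call a pair $\{i,j\}$ \emph{good} if $\Gamma\setminus\{i,j\}$ is positive. We need two properties: the good pairs form a connected graph on $\Gamma$, and if $\{i,j\}$ is good and $l$ is a third index, then $\{i,l\}$ or $\{j,l\}$ is good. If $\Def(\Gamma)\ge0$, or in case (c), all pairs are good. Otherwise $\Gamma-j$ has a least square subset $I_j$ by Proposition~\ref{count}, and $\{i,j\}$ is good exactly when $i\in I_j$. If $I$ is one of these sets, then $I_j=I$ for all $j\notin I$, which gives the first property. The second holds because $I_l$ cannot lie in the positive set $\Gamma\setminus\{i,j\}$.

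It suffices to treat one good pair, say $\{0,1\}$. Put $K=\Gamma\setminus\{0,1\}$, $C=Y_K$, and $Z_l=Y_{K-l}$ for $l\in K$. These varieties are smooth and irreducible. Over $\f_{K-l}$, the tuple $P$ is generic in $Z_l^m$ and $f_0,f_1,f_l$ are generic through $P$. So Proposition~\ref{three} applies to $E_0,E_1,E_l$ on $Z_l$, possibly with $0$ and $1$ exchanged. We get $E_0|_C=uE_1|_C$ for $u=(f_0/f_1)|_C$. It remains to show that $u$ is proportional to a monomial.

\emph{Step 2: alternative (i) holds on every $Z_l$.} In case (a) this is immediate. In case (b), alternative (ii) would make $\Phi_l$ inject the infinite irreducible set $Y=Y_{\Gamma-l}$ into a smooth conic. Then $\Gamma$ would be square of degree $2$.

In case (c), write $l=2$ and suppose that (i) fails. Then $m=3$ and $Z_2$ is a surface. Proposition~\ref{three} applies to every ordering of $0,1,2$. At the points of $Y$, the invertible function $f_i/f_j$ on the third curve equals $-\lambda_j/\lambda_i$. So if (i) held for both $f_0/f_2$ and $f_1/f_2$, we would have $(u/v)(p_1)=(u/v)(p_2)$ for a fixed rational function $v$. As $p_1,p_2$ are independent generic points of $C$, this would give (i) for $u$. We may thus assume that (i) fails for $f_0/f_2$ as well.

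Now $\Phi_1$ and $\Phi_2$ are both birational maps of $Z_2$ to quadrics. Let $F,F'$ be the rulings for $\Phi_2$, mapped to lines by $\Phi_0$ and $\Phi_1$ respectively. The rulings for $\Phi_1$ are $F'$ and some $F''$, and one of them is mapped to lines by $\Phi_0$. We compute on a smooth projective model on which the three maps are regular. If that ruling is $F'$, then $D(\Gamma)=C_0\cdot(F+F')=2$. If it is $F''$, then $F\cdot F''\le1$ because $\Phi_0$ is birational, and
\[
D(\Gamma)=C_1\cdot C_2=(F'+F'')\cdot(F+F')=2+F\cdot F''\le3 .
\]
Both contradict $D(\Gamma)>m$.

\emph{Step 3: $u$ is a monomial.} The ratio $\rho=u(p_1)/u(p_2)$ is a rational function on $W_\Gamma$ which depends only on $(p_1,p_2,\f_K)$. These triples range over a vector bundle with fibers $\bigoplus_{l\in K}E_l(-p_1-p_2)$. By Step~2, $\rho=v_l(p_1)/v_l(p_2)$ for a rational function $v_l$ on $Z_l$ independent of $f_l$. So $\rho$ depends on none of the $f_l$, and is a rational function $\rho(x,x')$ on $T\times T$. The construction commutes with translations, so $\rho(tx,tx')=\rho(x,x')$.

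Let $\alpha(x,x')\in\C^n$ be the logarithmic differential of $\rho$ in $x$, written in the basis $dx_j/x_j$. By invariance, the logarithmic differential in $x'$ is $-\alpha(x,x')$. Let $x,x'$ be generic on $C$. The restriction of $\alpha(x,x')$ to $T_xZ_l$ is $d\log v_l(x)$. The spaces $T_xZ_l$, $l\in K$, span the tangent space of $T$, so $\alpha$ does not depend on $x'\in C$. Likewise it does not depend on $x\in C$. Hence $d\log u=\sum\alpha_j\,dx_j/x_j$ on $C$ with constant $\alpha_j$.

The preimage of $C$ under $x\mapsto x^N$ is given by a generic system with the positive collection of supports $N\cA_l$, $l\in K$. By Lemma~\ref{irr} it is connected for every $N$. So $\pi_1(C)\to\pi_1(T)=\Z^n$ is onto. The periods of $d\log u$ lie in $2\pi i\Z$, so $\alpha\in\Z^n$ and $u=cx^\alpha$.
\end{proof}

\begin{Definition}
For a nonempty subcollection $I$, let $w(I)$ be the least size of a union of translates of its supports:
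\[
w(I)=\min_{a_i\in\Z^n}\Big|\bigcup_{i\in I}(\cA_i+a_i)\Big|.
\]
\end{Definition}

\begin{Lemma}\label{union}
(a) We have $w(I)\ge m+r(I)$. In the case of equality, $Y_I=Y_B$ for each basis $B$ of $I$.

(b) Let $H$ be connected, with $D(H)>m$. If the spaces $E_i|_{Y_H}$, $i\in H$, coincide up to multiplication by monomials, then $w(H)=m+r(H)$.
\end{Lemma}

\begin{proof}
Let $U$ be a union of translates of the supports, $E_U$ the span of its monomials, and $\Phi_U$ its Kodaira map. The shifted equations lie in $E_U(-P)$, which has dimension $|U|-m$. Those from $B$ are linearly independent, and they span this space if $|U|=m+|B|$. This proves (a).

In (b), choose the translates so that the restrictions to $Y_H$ coincide. Then $\dim E_U|_{Y_H}=m$. So $\Phi_U(Y_H)$ lies in the span $\Pi$ of $\Phi_U(P)$, and it has more than $m$ points. By Theorem~\ref{tris}, $\Pi$ is a generic subspace, and $\Phi_U^{-1}(\Pi)$ has codimension $|U|-m$. Since it contains $Y_H$, we get $|U|-m\le r(H)$.
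\end{proof}

\section{The main theorem.}

\subsection{Linear series on an arbitrary variety.}

\begin{Theorem}\label{general}
Let $J_1,\ldots,J_t$ be the essential blocks, $J$ their union, and $B$ a basis of the whole collection. For generic $\f\in R$ the set $Y_J$ is a union of $D(J_1)\cdots D(J_t)$ generic fibers of $\Phi_J$. The zero set $Y_\f$ is cut out on these fibers by the system $\f_{B\setminus J}$, which is generic over $\f_J$.

For each essential block $H$, the number $D(H)$ equals $m$ or $\delta(H)$. It equals $m$ if $m=1$, or if $\dim E_i>m+\dim\Phi_i(X)$ for some $i\in H$.
\end{Theorem}

\begin{proof}
We have
\[
\sum r(J_\nu)=r(J)\le\dim\Phi_J(X)\le\sum\dim\Phi_{J_\nu}(X)=\sum r(J_\nu).
\]
So $\Phi_J(X)$ is dense in the product of the varieties $\overline{\Phi_{J_\nu}(X)}$. Each point of $\prod\Phi_{J_\nu}(Y_{J_\nu})$ solves the generic system $\f_{B\cap J}$ on this product, and is therefore a generic point of it. This describes $Y_J$.

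By Proposition~\ref{conn}(b), the equations outside $B\cup J$ are redundant. By (\ref{codim}), $R_{B\cup J}$ and $R_J$ have the same codimension, so $R_{B\cup J}=R_J\times\Omega_{B\setminus J}$. Hence $\f_{B\setminus J}$ is generic over $\f_J$.

If $I\subset I'$ are independent and square, then $\Phi_{I'}(Y_{I'})$ projects onto $\Phi_I(Y_I)$, because $\f_{I'\setminus I}$ has roots on a generic fiber of $\Phi_I$. So $\delta(H)$ is attained at a minimal square set, and the alternative for $D(H)$ follows from Proposition~\ref{count}. In the last two cases of the theorem, $\Pi_i\cap\Phi_i(X)=\Phi_i(P)$, trivially or by Theorem~\ref{tris}. Proposition~\ref{conn}(a) then gives $D(H)=m$.
\end{proof}

\begin{Remark}\label{one}
For $m=1$ every connected subcollection has $D=1$, so $J$ is the union of all circuits. It is the smallest set minimizing $r(I)-|I|$. Since $\Def(I)\ge r(I)-|I|$, with equality for $I=J$, it is also the smallest set of minimal defect. Thus $J$ is the essential subcollection of \cite{M1,M2}.
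\end{Remark}

\subsection{Systems of Laurent polynomials.}

Let $\cA_1,\ldots,\cA_k\subset\Z^n$ have more than $m$ points each. We first express the matroid through the supports. By (\ref{codim}), this also decides when a generic complete intersection can be drawn through $m$ generic points. For $m=1$ it is Bernstein's criterion of consistency.

\begin{Theorem}\label{indep}
A subcollection $I$ is independent if and only if every nonempty $K\subset I$ satisfies the following conditions:

(1) $\Def(K)\ge0$;

(2) $w(K)\ge m+|K|$;

(3) if $m=3$, then $K$ is not a square collection of degree $2$.
\end{Theorem}

\begin{proof}
Let $K$ be independent. Then (1) holds since $r(K)\le\dim L(K)$, and (2) holds by Lemma~\ref{union}(a). If $K$ is square, then $\deg K\ge m$, which gives (3).

Conversely, let a circuit $\Gamma$ satisfy (1) and (3). Then $D(\Gamma)=\infty$ by Proposition~\ref{conn}(b). Proposition~\ref{monomial} and Lemma~\ref{union}(b) give $w(\Gamma)=m+|\Gamma|-1$, so (2) fails.
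\end{proof}

Thus the rank $r$, the bases, the essential blocks and the numbers $\delta(H)$ are all computed from the supports.

\begin{Theorem}\label{main}
Let $m\ge1$, and let $\cA_1,\ldots,\cA_k\subset\Z^n$ be finite sets with more than $m$ points each. Let $B$ be a basis, $J_1,\ldots,J_t$ the essential blocks, and $J$ their union. Then $R$ has codimension $m(k-|B|)$. For generic $\f\in R$ the zero set $Y_\f$ is a disjoint union of
\[
N=\ind(J)\cdot D(J_1)\cdots D(J_t)
\]
nonempty varieties. Each of them is defined in a shifted subtorus of codimension $\dim L(J)$ by a $\Delta$-nondegenerate system with Newton polyhedra $\pi_J(\Delta_i)$, $i\in B\setminus J$.

For each essential block $H$ we have $D(H)\in\{m,\delta(H)\}$. More precisely:

(a) if $w(H)=m+r(H)$, then $D(H)=\delta(H)$;

(b) if $w(H)>m+r(H)$, $m\ne3$ and $\delta(H)\ne m+1$, then $D(H)=m$;

(c) if $m=1$, or if $|\cA_i|>m+\dim\Delta_i$ for some $i\in H$, then $D(H)=m$.
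\end{Theorem}

By Remark~\ref{one}, the case $m=1$ is Theorem~\ref{monin}.

\begin{proof}
The codimension is given by (\ref{codim}). By Theorem~\ref{general}, $Y_J$ consists of $N$ shifted subtori. On each of them $\f_{B\setminus J}$ restricts to a generic system with supports $\pi_J(\cA_i)$. Such a system is $\Delta$-nondegenerate. It has roots, because it has one on the subtorus through $p_1$. The alternative for $D(H)$ and part (c) are also contained in Theorem~\ref{general}.

In case (a), Lemma~\ref{union}(a) gives $Y_H=Y_{B\cap H}$. Hence $D(H)\ge\deg(B\cap H)\ge\delta(H)\ge m$, and so $D(H)=\delta(H)$.

In case (b), suppose that $D(H)>m$. Then $D(H)=\delta(H)\ge m+2$. By Proposition~\ref{conn}(a), every circuit $\Gamma\subset H$ has $D(\Gamma)\ge D(H)$. Since $H$ is connected, Proposition~\ref{monomial}(a) shows that the spaces $E_i|_{Y_H}$, $i\in H$, coincide up to monomials. Lemma~\ref{union}(b) gives $w(H)=m+r(H)$, a contradiction.
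\end{proof}

For generating supports the answer is complete for every $m$.

\begin{Corollary}\label{generating}
Let all $\cA_i$ be generating. Let $I$ be a maximal subcollection such that $w(K)\ge m+|K|$ for all nonempty $K\subset I$. If $|I|\le n$, then $\f_I$ is generic in $\Omega_I$ and $Y_\f=Y_I$. If $|I|>n$, then $Y_\f$ consists of the $m$ assigned points only.
\end{Corollary}

\begin{proof}
By Proposition~\ref{monomial}(c) and Lemma~\ref{union}(b), any circuit $\Gamma\subset I$ has $D(\Gamma)=m$. Then $Y_\Gamma=P$ and $|\Gamma|=n+1$. If $|I|>n$, such a circuit exists, and we are done. If $|I|\le n$, there is none, so $I$ is independent. For $j\notin I$, maximality gives a set $K\subset I\cup\{j\}$ containing $j$ with $w(K)\le m+|K-j|$. By Lemma~\ref{union}(a), $K-j$ is a basis of $K$ and $f_j$ vanishes on $Y_{K-j}\supset Y_I$.
\end{proof}

\subsection{The exceptional cases.}

The following examples show that the provisos in Theorems~\ref{indep} and~\ref{main}(b) cannot be removed. Supports are written as sets of monomials. In each example all pairs of supports are independent by Theorem~\ref{indep}.

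\begin{Example}
Let $m=3$, and take the supports $\{1,x,y,xy\}$, $\{1,x,z,xz\}$, $\{1,y,z,yz\}$. Each equation defines the graph of the M\"obius transformation determined by $P$. So the third equation follows from the first two, although conditions (1) and (2) of Theorem~\ref{indep} hold. Now substitute $z=x^ay$ with $a\ge3$. We get an essential block $H$ in $\Z^2$ with $D(H)=a+2\ge m+2$, while $w(H)\ge6>m+r(H)$.
\end{Example}

\begin{Example}
Let $m\ge3$, and take the following supports, with $m+1$ points each:
\[
\cA_0=\{1,x^2,x^3,\ldots,x^{m+1}\},\quad
\cA_1=\{1,x\}\cup y\{1,x^2,\ldots,x^{m-1}\},\quad
\cA_2=\{1,x^2\}\cup y\{x^2,\ldots,x^m\}.
\]
Here the dots run through consecutive powers. Write $f_1=a(x)+b(x)y$ and $f_2=c(x)+d(x)y$. The polynomial $d(x)f_1-b(x)f_2=ad-bc$ is supported in $\cA_0$ and vanishes on $P$. So it is a constant multiple of $f_0$, and $f_2$ vanishes at all $m+1$ roots of the generic system $f_0=f_1=0$. Thus $D(H)=m+1$, while $w(H)\ge m+3>m+r(H)$.
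\end{Example}

\begin{Example}
Let $m=2$, $\cA_0=\{1,x,y\}$ and $\cA_1=\cA_2=\{1,x^3,y^3,xy\}$. Then $f_0=a+bx+cy$ divides $a^3+b^3x^3+c^3y^3-3abc\,xy$, which therefore lies in the span of $f_1$ and $f_2$. So $D(H)=3$, while $w(H)=6>m+r(H)$. In particular, in Corollary~\ref{generating} it is not enough that the supports be full-dimensional.
\end{Example}

\section{Discrete invariants.}

By Theorem~\ref{main}, an invariant that is additive under disjoint unions and is known for generic complete intersections is also known for $Y_\f$. We keep the notation of that theorem and put $e=n-\dim L(J)$. Mixed volumes in $\R^n/L(J)$ are normalized by the lattice $\pi_J(\Z^n)$.

\begin{Theorem}[Number of roots and Euler characteristic]
The zero set of a generic system through $m$ generic points is smooth of pure dimension $n-|B|$. If $|B|=n$, it consists of
\[
N\cdot e!\cdot\Vol\big(\pi_J(\Delta_i)_{i\in B\setminus J}\big)
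\]
points. In general,
\[
\chi(Y_\f)=(-1)^{n-|B|}\,N\cdot e!\sum\Vol\big(\pi_J(\Delta_i)[a_i]_{i\in B\setminus J}\big),
\]
where the sum is over positive integers $a_i$ with $\sum a_i=e$, and $[a]$ means that the polyhedron is repeated $a$ times.
\end{Theorem}

\begin{proof}
Each of the $N$ parts of $Y_\f$ is a non-degenerate complete intersection of dimension $e-|B\setminus J|=n-|B|$ in a torus of dimension $e$. Apply the formulas of \cite{B} and \cite{Kh} to each part and add the results.
\end{proof}

Theorem~\ref{indep} also has a consequence for systems with no assigned roots.

\begin{Corollary}
Let $\cA_1,\ldots,\cA_n\subset\Z^n$ be arbitrary finite sets with $V=n!\Vol(\Delta_1,\ldots,\Delta_n)>0$. Let $h$ be the minimum of $w(K)-|K|$ over nonempty $K$. Then $V\ge h$, unless $h=3$ and $V=2$.
\end{Corollary}

\begin{proof}
We may assume $h\ge1$. Put $m=h$ if $h\ne3$, and $m=2$ otherwise. Every support has more than $m$ points, and the collection is independent by Theorem~\ref{indep}. So a generic system has at least $m$ roots.
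\end{proof}

For $V=1$ this says that some $j$ of the supports can be shifted into a set of $j+1$ points. That is the key statement in the classification of systems with a single root by Esterov and Gusev \cite{EG}. The three squares of Example~1 have $h=3$ and $V=2$.

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH}
Arbarello, E., Cornalba, M., Griffiths, P. A., Harris, J. Geometry of algebraic curves, Vol. I. Springer (1985).

\bibitem[AL]{AL}
Atkinson, M. D., Lloyd, S. Primitive spaces of matrices of bounded rank. J. Austral. Math. Soc. Ser. A 30 (1981), 473--482.

\bibitem[B]{B}
Bernstein, D. N. The number of roots of a system of equations. Funct. Anal. Appl. 9 (1975), 183--185.

\bibitem[CC]{CC}
Chiantini, L., Ciliberto, C. Weakly defective varieties. Trans. Amer. Math. Soc. 354 (2002), 151--178.

\bibitem[D'AS]{DS}
D'Andrea, C., Sombra, M. A Poisson formula for the sparse resultant. Proc. London Math. Soc. (2015). arXiv:1310.6617.

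\bibitem[EH]{EH}
Eisenbud, D., Harris, J. Vector spaces of matrices of low rank. Adv. Math. 70 (1988), 135--155.

\bibitem[E]{E}
Esterov, A. Galois theory for general systems of polynomial equations. Compositio Math. 155 (2019). arXiv:1801.08260.

\bibitem[EG]{EG}
Esterov, A., Gusev, G. Systems of equations with a single solution. J. Symbolic Comput. 68 (2015). arXiv:1211.6763.

\bibitem[GKZ]{GKZ}
Gelfand, I. M., Kapranov, M. M., Zelevinsky, A. V. Discriminants, resultants, and multidimensional determinants. Birkh\"auser (1994).

\bibitem[GKT]{GKT}
Gesmundo, F., Kayser, L., Telen, S. Hilbert functions of chopped ideals. arXiv:2307.02560.

\bibitem[Kh]{Kh}
Khovanskii, A. G. Newton polyhedra and the genus of complete intersections. Funct. Anal. Appl. 12 (1978), 38--46.

\bibitem[Kh2]{Kh2}
Khovanskii, A. G. Newton polytopes and irreducible components of complete intersections. Izv. Math. 80 (2016).

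\bibitem[MR]{MR}
Matusevich, L. F., Reznick, B. Sparse versions of the Cayley--Bacharach theorem. arXiv:1903.00075.

\bibitem[M1]{M1}
Monin, L. Discrete invariants of generically inconsistent systems of Laurent polynomials. arXiv preprint (March 2017).

\bibitem[M2]{M2}
Monin, L. Overdetermined systems of equations on toric, spherical, and other algebraic varieties. Adv. Math. (2020). arXiv:1902.05119.

\bibitem[RSW]{RSW}
Ranestad, K., Seigal, A., Wang, K. A real generalized trisecant trichotomy. arXiv:2409.01356.

\bibitem[Zh]{Zh}
Zhizhin, A. Irreducibility of toric complete intersections. arXiv:2409.00188.

\end{thebibliography}
\end{document}
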